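\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}

\title{Reciprocity in Service Exchange Networks:\\ Convergence, Fairness, and Optimal Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Georgiadis, Iosifidis and Tassiulas proved that, in a service exchange network, the max-min fair outcome is the unique competitive outcome and is stable against all coalitions. Their simulations suggested that the users reach it by a simple rule: give each new token of service to the neighbor who has so far returned the most per token given. They left the proof open. We prove convergence on every graph, for every tie-breaking, and for every arrival sequence with positive long-run rates. We also find the optimal error. If arrivals deviate from their means by at most $\sigma(t)$ up to time $t$, then the cumulative exchanges are eventually within $O(\sigma(t)+\sqrt t)$ of an equilibrium. Neither term can be improved, and $\sqrt t$ is needed even for periodic arrivals. For Poisson arrivals the expected error is $\Theta(\sqrt t)$ on every network. Moreover, $O(\varepsilon^{-2}\log(1/\varepsilon))$ tokens per link give an $\varepsilon$-approximate equilibrium, whatever the graph and the rates.
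\end{abstract}

\section{Introduction}

\textbf{Motivation}. Users who share bandwidth, energy or storage without money can usually serve only their neighbors in some graph. Georgiadis, Iosifidis and Tassiulas \cite{git15} showed that a fair planner and a competitive market select the same outcome in such a network, and that no coalition can improve on it. This theorem is static. It does not say whether users who see only their own transactions ever get there. The same paper proposes a rule for them: whenever a node has a spare token of service, it hands it to the neighbor with the best record of tokens returned per token given. Three questions arise.

\emph{Convergence of the Pairwise Rule.} The rule needs no prices, messages or common clock. Its convergence was observed numerically in \cite[Sec.~6]{git15} and posed as an open problem in \cite[Sec.~8]{git15}. The authors later proved convergence for a different policy, in which each node announces its overall exchange ratio \cite{git17}. Can the announcements be dispensed with?

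\emph{Accuracy at Finite Times.} Tokens are indivisible and arrive irregularly. One token can greatly change the record of a seldom used link. How much fairness and stability does this cost by time $t$?

\emph{Dependence on the Network.} An asymptotic bound may hide constants that depend badly on the graph. Is there a guarantee that holds for all networks at once?

\medskip
\textbf{Methodology and Contributions}. We work on individual sample paths. A concave potential shows that the process comes close to equilibrium. Used alone, it loses a logarithmic factor on lightly used links. A discrete maximum principle, applied to a family of moving thresholds, then keeps the process close and removes this loss. We obtain the following.

(\textbf{i}) The pairwise rule attains the fair, competitive and strongly stable outcome of \cite{git15}. The only assumption on the arrivals is that they have positive long-run rates.

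(\textbf{ii}) Each of the three properties holds at large times $t$ up to a relative error $O((\sigma(t)+\sqrt t)/t)$, where $\sigma(t)$ measures the irregularity of the arrivals. This bound is optimal.

(\textbf{iii}) For Poisson arrivals, the model of \cite{git15}, we find the exact order of the error in expectation and almost surely. We also give an explicit bound that depends only on the number of tokens per link.

Sec.~\ref{sec:model} sets up the model. Sec.~\ref{sec:main} states the results and proves the main one. Sec.~\ref{sec:examples} gives two examples that show its sharpness. Sec.~\ref{sec:related} reviews earlier work and Sec.~\ref{sec:concl} concludes. The remaining proofs are in the Appendix.

\section{Model and Problem Statement}\label{sec:model}

Let $G$ be a connected simple graph on a node set $\N$, with $m\ge1$ links, and let $\N_i$ be the set of neighbors of $i$. A link $\{i,j\}$ gives two \emph{arcs}, $(i,j)$ and $(j,i)$. Node $i$ has an endowment $D_i>0$. We write $D(\U)=\sum_{i\in\U}D_i$, and likewise for other vectors. The unit of time is chosen so that $D(\N)=1$. All norms are $\ell_1$ norms.

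\subsection{Static Framework}

An \emph{allocation} is a vector $d\ge0$ on the arcs with $\sum_jd_{ij}=D_i$ for all $i$. Node $i$ then receives $r_i=\sum_jd_{ji}$, and its \emph{exchange ratio} is $r_i/D_i$. Let $\D$ be the set of allocations. A feasible ratio vector is \emph{lex-optimal}, or max-min fair, if its nondecreasing rearrangement is lexicographically largest.

\begin{definition}[\cite{git15}]
\textbf{Exchange Equilibrium.} An allocation is an exchange equilibrium if, for every arc $(i,j)$, we have $d_{ji}=(r_i/D_i)\,d_{ij}$, and $d_{ji}>0$ only if $j$ has the smallest exchange ratio in $\N_i$.
\end{definition}

\begin{theoremA}[{\cite[Sec.~2.1, Theorems 4 and 5]{git15}}]
There is a unique lex-optimal ratio vector $\rho$. Exchange equilibria exist, and all of them have ratio vector $\rho$. The vector $r^*=(\rho_iD_i)_i$ is strongly stable: no set of nodes can, by exchanging only internally, give each member $i$ at least $r_i^*$ and some member more.
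\end{theoremA}

From now on $\rho$ is this vector, and its distinct values are called \emph{levels}. Let $\D^*$ be the set of exchange equilibria. For $d\in\D^*$ we have $d_{ji}=\rho_id_{ij}$ and $d_{ij}=\rho_jd_{ji}$. So the support of $d$ is closed under reversal of arcs, and $\rho_i\rho_j=1$ on it. Every node trades with some neighbor, and that neighbor has the smallest ratio. Hence
\begin{equation}\label{eq:dual}
\rho_i\rho_j\ge1\ \text{ on every link, with equality if } d_{ij}>0 \text{ for some } d\in\D^*.
\end{equation}
It follows that $\D^*$ is the polytope
\begin{equation}\label{eq:poly}
\D^*=\{d\in\D:\ d_{ji}=\rho_id_{ij}\text{ for all arcs }(i,j)\}.
\end{equation}

\subsection{Dynamic Framework}

Nodes generate \emph{tokens} with sizes in $(0,1]$. Tokens appear at distinct positive times, finitely many in each bounded interval. Let $A_i(t)$ be the total size generated by $i$ in $(0,t]$. The counter $x_{ij}(t)$ is an initial value $x_{ij}(0)>0$ plus the amount that $i$ has given to $j$ in $(0,t]$. Put
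\[
q_{ij}=\frac{x_{ji}}{x_{ij}},\qquad S_i=\sum_jx_{ij},\qquad R_i=\sum_jx_{ji}.
\]

\begin{definition}[{\cite[Sec.~4.2]{git15}}]
\textbf{Pairwise Rule.} Node $i$ gives each token it generates to a neighbor $j$ that maximizes $q_{ij}$ at that moment. Ties are broken arbitrarily.
\end{definition}

The initial values only serve to define the ratios. One may instead start from zero and let each node first serve every neighbor once, restarting the clock when all counters are positive.

The error of the process and the irregularity of the arrivals are
\[
e(t)=\min_{d\in\D^*}\|x(t)-td\|,\qquad \sigma(t)=\sup_{s\le t}\sum_i|A_i(s)-sD_i| .
\]
Note that $\sigma(t)=o(t)$ if and only if $A_i(t)/t\to D_i$ for all $i$. Constants in inequalities depend only on $G$, $D$ and $x(0)$, unless we say otherwise. Our question is: \emph{does $e(t)/t$ tend to zero, and how fast?}

\section{Convergence to the Lex-optimal Point}\label{sec:main}

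The main result is the following.

\begin{theorem}\label{thm:main}
For every $G$, $D$ and $x(0)$ there is a constant $C$ with the following property. If $A_i(t)/t\to D_i$ for all $i$, then under the pairwise rule, with any tie-breaking,
\[
e(t)\le C\big(\sigma(t)+\sqrt t\,\big)\qquad\text{for all sufficiently large } t .
\]
In particular, $x(t)/t$ approaches $\D^*$, $R_i(t)/t\to r_i^*$ and $R_i(t)/S_i(t)\to\rho_i$.
\end{theorem}

Both terms are necessary.

\begin{theorem}\label{thm:lower}
\textbf{(i)} On every network and for every arrival sequence, $\sup_{s\le t}e(s)\ge\sigma(t)-\|x(0)\|$.

\textbf{(ii)} On the path with six nodes there are periodic arrivals, with $\sigma$ bounded, such that under any tie-breaking
\[
e(t)\ge\max_i\big(tr_i^*-R_i(t)\big)\ge\sqrt{t/12}-O(1)\qquad\text{for all sufficiently large } t.
\]
\end{theorem}

For Poisson arrivals we can say more.

\begin{theorem}\label{thm:poisson}
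Let the nodes generate unit tokens by independent Poisson processes of rates $D_i$.

\textbf{(i)} On every network and for any tie-breaking, $\E\,e(t)=\Theta(\sqrt t)$ as $t\to\infty$. Almost surely,
\[
0<\limsup_{t\to\infty}\frac{e(t)}{\sqrt{t\log\log t}}<\infty .
\]

\textbf{(ii)} Suppose that all counters start at $1$ and that ties are broken without knowledge of future arrivals. Then for every $\theta>0$, at time $t=2m\theta$,
\[
\frac1t\,\E\sum_{(i,j)}\frac{|x_{ji}(t)-\rho_ix_{ij}(t)|}{1+\rho_i}\le\frac{\sqrt{(1+\theta)\,(3+2\log(1+\theta))}}{\theta}.
\]
\end{theorem}

\subsection{Analysis and Discussion}

\underline{The Three Frameworks}. The error $e(t)$ controls each property in Theorem~A. Theorem~\ref{thm:main} thus turns that theorem into a quantitative statement about what the users actually exchange.

\begin{cor}\label{cor:three}
Let $\rho_{\max}=\max_i\rho_i$. At every time $t>0$:
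\begin{enumerate}
\item \emph{Fairness.} $\sum_i|R_i(t)-tr_i^*|\le e(t)$.
\item \emph{Competition.} $\sum_{(i,j)}|x_{ji}(t)-\rho_ix_{ij}(t)|\le(1+\rho_{\max})e(t)$. The total amount given on arcs $(i,j)$ with $\rho_j>\min_{l\in\N_i}\rho_l$ is at most $e(t)$.
\item \emph{Cooperation.} If a coalition $\C$ can share its endowments internally so that each member receives $\hat r_i\ge R_i(t)/t$, then $\sum_{i\in\C}(\hat r_i-R_i(t)/t)\le\rho_{\max}\,e(t)/t$.
\end{enumerate}
\end{cor}

\underline{Network Size}. In Theorem~\ref{thm:poisson}(ii), $\theta$ is the expected number of tokens per arc, and the left side measures the violation of the equilibrium equations \eqref{eq:poly}. It is at most $\varepsilon$ once $\theta$ exceeds an absolute constant times $\varepsilon^{-2}\log(2/\varepsilon)$, for $0<\varepsilon\le1$.

\underline{Individual Links}. If $\D^*$ is a single point, every $x_{ij}(t)/t$ converges. This is the case on trees, as one sees by solving \eqref{eq:poly} from the leaves inward. In general, convergence to the set $\D^*$ cannot be strengthened to convergence to a point; see Sec.~\ref{sec:examples}.

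\subsection{Proof of Theorem \ref{thm:main}}

\underline{\textbf{3.2.1 Approaching the equilibrium}}. For a vector $x\ge0$ on the arcs, put $n_{ij}=x_{ij}+x_{ji}$ and
\[
\omega_{ij}=\frac{x_{ji}}{n_{ij}},\qquad\omega_i=\max_j\omega_{ij},\qquad\alpha_i=\frac{\rho_i}{1+\rho_i},\qquad\Phi^*=\sum_iD_i\alpha_i^2 .
\]
Define
\[
\Phi(x)=\sum_{\{i,j\}}\frac{x_{ij}x_{ji}}{n_{ij}},\qquad\Gamma(x)=\sum_i\alpha_i^2S_i-\Phi(x),\qquad\Psi(x)=\sum_{(i,j)}n_{ij}(\omega_{ij}-\alpha_i)^2 .
\]
Terms with $n_{ij}=0$ are read as $0$. These functions are continuous and homogeneous of degree one. Note that
\begin{equation}\label{eq:defect}
n_{ij}(\omega_{ij}-\alpha_i)=\frac{x_{ji}-\rho_ix_{ij}}{1+\rho_i}.
\end{equation}
Finally, let $L(t)=\sum_{\{i,j\}}\log n_{ij}(t)$.

\begin{lemma}\label{lem:pot}
\textbf{(a)} $\Psi\le2\Gamma$. If $d\in\D$ and $\Phi(d)\ge\Phi^*$, then $d\in\D^*$.

\textbf{(b)} $\sum_iD_i\omega_i^2\ge\Phi^*$ for every $x>0$.

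\textbf{(c)} Suppose that a token of size $z$ from node $i$ raises $L$ by $\ell$. Then it raises $\Phi$ by $z\omega_i^2e^{-\ell}\ge z(\omega_i^2-\ell)$, with $\omega_i$ taken just before the token. It changes each $\omega_j$ by at most $\ell$.
\end{lemma}

\begin{proof}
For every real $c$,
\begin{equation}\label{eq:square}
c^2x_{ij}+(1-c)^2x_{ji}-\frac{x_{ij}x_{ji}}{n_{ij}}=n_{ij}(\omega_{ij}-c)^2 .
\end{equation}

(a) By \eqref{eq:dual}, $\alpha_j\ge1-\alpha_i\ge0$ on every link. Taking $c=\alpha_i$ shows that the contribution of $\{i,j\}$ to $\Gamma$ is at least $n_{ij}(\omega_{ij}-\alpha_i)^2$. Summing over arcs gives $\Psi\le2\Gamma$. For $d\in\D$ we have $\Gamma(d)=\Phi^*-\Phi(d)$. So $\Phi(d)\ge\Phi^*$ forces $\Psi(d)=0$, and then $d\in\D^*$ by \eqref{eq:defect} and \eqref{eq:poly}.

(b) Take $d\in\D^*$. On the links that $d$ uses, $\alpha_j=1-\alpha_i$ and $d_{ji}/(d_{ij}+d_{ji})=\alpha_i$. So \eqref{eq:square} gives $\Phi(d)=\Phi^*$. The numbers $\omega_i\in[0,1]$ computed from $x$ satisfy $\omega_i+\omega_j\ge\omega_{ij}+\omega_{ji}=1$ on every link. Applying \eqref{eq:square} to $d$ with $c=\omega_i$, we get
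\[
\sum_iD_i\omega_i^2=\sum_{\{i,j\}}\big(\omega_i^2d_{ij}+\omega_j^2d_{ji}\big)\ge\Phi(d)=\Phi^*.
\]

(c) As $\omega_{ij}$ increases with $q_{ij}$, the recipient $j$ has $\omega_{ij}=\omega_i$. Put $n=n_{ij}$, so that $e^{-\ell}=n/(n+z)$. The increase of $\Phi$ is $zx_{ji}^2/(n(n+z))=z\omega_i^2e^{-\ell}$. The numbers $\omega_{ij}$ and $\omega_{ji}$ change by at most $z/(n+z)\le\ell$.
\end{proof}

\begin{lemma}\label{lem:enter}
\textbf{(a)} If $\sigma(t)=o(t)$, then $\liminf_{t\to\infty}e(t)/t=0$.

\textbf{(b)} For each $\varepsilon>0$ there is a time $t_\varepsilon$, independent of the arrivals and the tie-breaking, such that $t\ge t_\varepsilon$ and $\sigma(t)\le t^{2/3}$ imply $e(t)\le\varepsilon t$.
\end{lemma}

\begin{proof}
Let $a<b$ and $\Lambda=L(b)-L(a)$. By Lemma~\ref{lem:pot}(c), a token of size $z$ from $i$ during $(a,b]$ raises $\Phi$ by at least $zc_i$, where $c_i=(\omega_i(a)^2-3\Lambda)^+\in[0,1]$. Lemma~\ref{lem:pot}(b) then gives
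\begin{equation}\label{eq:period}
\Phi(x(b))-\Phi(x(a))\ge\sum_ic_i\big(A_i(b)-A_i(a)\big)\ge(b-a)(\Phi^*-3\Lambda)-2\sigma(b).
\end{equation}
By Lemma~\ref{lem:pot}(a) and compactness, $e(t)/t$ is as small as we like once $1/t$, $\sigma(t)/t$ and $(\Phi^*-\Phi(x(t))/t)^+$ are small enough.

(a) Fix $\theta>0$. Put $t_k=(1+\theta)^k$, $\Lambda_k=L(t_{k+1})-L(t_k)$ and $\phi_k=\Phi(x(t_k))/t_k$. The sequence $\phi_k$ is bounded, since $\Phi(x)\le\|x\|$. By \eqref{eq:period},
\[
\theta\phi_{k+1}+(\phi_{k+1}-\phi_k)\ge\theta(\Phi^*-3\Lambda_k)-o(1).
\]
On the given path, $\sum_{k<K}\Lambda_k\le m\log\|x(t_K)\|+O(1)\le m\theta K+O(1)$. Averaging over $k<K$ gives $\limsup_k\phi_k\ge\Phi^*-3m\theta$. As $\theta$ is arbitrary, $\limsup_t\Phi(x(t))/t\ge\Phi^*$.

(b) Cut $(0,t]$ into $J=\lceil t^{1/6}\rceil$ equal intervals and add up \eqref{eq:period}:
\[
\Phi(x(t))\ge t\Phi^*-\frac{3t}{J}\big(L(t)-L(0)\big)-2Jt^{2/3}\ge t\Phi^*-O(t^{5/6}\log t).\qedhere
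\]
\end{proof}

\underline{\textbf{3.2.2 Staying near the equilibrium}}. For $\mu>0$ define
\[
H_\mu(x)=\sum_{(i,j)}(x_{ji}-\mu x_{ij})^+,\qquad h(\mu)=\sum_iD_i(\rho_i-\mu)^+ .
\]
By \eqref{eq:poly}, $H_\mu(d)=h(\mu)$ for all $d\in\D^*$. Hence
\begin{equation}\label{eq:easy}
H_\mu(x(t))-th(\mu)\le(1+\mu)\,e(t).
\end{equation}
The first lemma is a converse to \eqref{eq:easy}.

\begin{lemma}\label{lem:hoffman}
For $t>0$, with $\lambda$ ranging over the levels,
\[
e(t)=O\Big(1+\sigma(t)+\max_\lambda\big(H_\lambda(x(t))-th(\lambda)\big)^+\Big).
\]
\end{lemma}

\begin{proof}
We first show that $\D^*=\{d\in\D:H_\lambda(d)\le h(\lambda)\text{ for all levels }\lambda\}$. Let $d$ belong to the right side, and fix a level $\lambda$. Let $\U$ be either $\{i:\rho_i>\lambda\}$ or $\{i:\rho_i\ge\lambda\}$. In an equilibrium each node serves only its neighbors of smallest ratio, so a node that serves $\U$ has all its neighbors in $\U$. Hence $\U$ receives at least $r^*(\U)$ under every allocation, and
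\[
\sum_{i\in\U}\sum_j(d_{ji}-\lambda d_{ij})\ge r^*(\U)-\lambda D(\U)=h(\lambda)\ge H_\lambda(d).
\]
Therefore $d_{ji}-\lambda d_{ij}$ is nonnegative for $i\in\U$ and nonpositive for $i\notin\U$. If $\rho_i=\lambda$, the two choices of $\U$ give $d_{ji}=\rho_id_{ij}$. So $d\in\D^*$.

Each $H_\lambda$ is a maximum of finitely many linear forms. Thus $t\D^*$ is the solution set of the finite linear system $x\ge0$, $S_i=tD_i$, $H_\lambda(x)\le th(\lambda)$, whose matrix does not depend on $t$. Hoffman's theorem \cite{hoffman} states that the distance to a nonempty polyhedron $\{x:Mx\le b\}$ is at most $c(M)\|(Mx-b)^+\|$. The lemma follows, since $\sum_i|S_i(t)-tD_i|\le\sigma(t)+\|x(0)\|$.
\end{proof}

\begin{lemma}\label{lem:support}
There is a constant $\kappa>0$ such that, whenever $s>0$ and $e(s)\le\kappa s$, some equilibrium has $x_{ij}(s)\ge\kappa s$ on every arc of its support.
\end{lemma}

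\begin{proof}
Let $\kappa_0$ be the smallest positive coordinate of a vertex of $\D^*$, and put $\kappa=\kappa_0/(4m+2)$. Choose $d\in\D^*$ with $\|x(s)-sd\|\le\kappa s$. By Carath\'eodory's theorem, $d\ge d'/(2m+1)$ for some vertex $d'$. On the support of $d'$ we get $x_{ij}(s)\ge2\kappa s-\kappa s$.
\end{proof}

The next lemma bounds the growth of $H_\mu$ along a decreasing threshold $\mu$. It allows arbitrarily many crossings of the threshold by individual arcs.

\begin{lemma}\label{lem:block}
There is a constant $C_0$ with the following property. Let $t\ge1$ and $W=\sigma(t)+\sqrt t$. Let $0<a\le b\le t$, and let $\mu(s)=\lambda+\theta/s$, where $\lambda$ is a level and $0\le\theta\le a$. Suppose that the node sets $\T$ and $\U$ satisfy, for all $s\in[a,b]$,
\begin{equation}\label{eq:gap}
\max_jq_{ij}(s)\ge\mu(s)+t^{-1/2}\quad(i\in\U),\qquad\min_iq_{il}(s)\le\mu(s)-t^{-1/2}\quad(l\notin\T).
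\end{equation}
Then
\[
H_{\mu(b)}(x(b))-H_{\mu(a)}(x(a))\le(b-a)\big(D(\T)-\lambda D(\U)\big)+C_0W .
\]
\end{lemma}

\begin{proof}
Put $y_{ij}=x_{ji}-\mu x_{ij}$ and $Y_i=\sum_jy_{ij}^+$, so that $H_\mu=\sum_iY_i$. Note that $\mu\le\lambda+1$ on $[a,b]$. Call a token \emph{early} if the counter of its arc is below $(\lambda+1)\sqrt t$ just before it is sent. Early tokens have total size at most $2m((\lambda+1)\sqrt t+1)=O(W)$.

\emph{Tokens received.} A token of size $z$ from $l$ to $i$ raises $Y_i$ by at most $z$. Suppose that $l\notin\T$ and that the token is not early. Node $l$ maximizes $q_{li}=1/q_{il}$, so $q_{il}\le\mu-t^{-1/2}$ just before the token. At that moment
\[
y_{il}=-x_{li}\,\frac{\mu-q_{il}}{q_{il}}\le-\frac{x_{li}\,t^{-1/2}}{\lambda+1}\le-1,
\]
so $Y_i$ does not change. Let $I_i$ be the total increase of $Y_i$ caused by the tokens that $i$ receives in $(a,b]$. We have shown that
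\begin{equation}\label{eq:inflow}
\sum_iI_i\le(b-a)D(\T)+O(W).
\end{equation}

\emph{Tokens given and motion of the threshold.} Fix $i$. Let $v_i$ be the supremum of $a$ and of the times $s\in[a,b]$ at which $\max_jq_{ij}(s)<\mu(s)+t^{-1/2}$. Thus $v_i=a$ for $i\in\U$. At any such time $s$ we have $Y_i(s)\le t^{-1/2}S_i(t)=O(W)$. Upward jumps of $Y_i$ are at most $1$, so in all cases $Y_i(v_i)\le Y_i(a)+O(W)$.

During $(v_i,b]$, a token of $i$ that is not early is sent on an arc with $y_{ij}\ge t^{-1/2}x_{ij}\ge\lambda+1$. If its size is $z$, it therefore lowers $Y_i$ by exactly $\mu z$. Early tokens of $i$ do not raise $Y_i$. Between tokens, $Y_i$ grows at rate at most $-\mu'S_i$. Hence
\begin{align*}
Y_i(b)-Y_i(v_i)&\le I_i-\int_{(v_i,b]}\mu\,dS_i-\int_{v_i}^bS_i\mu'\,ds+O(W)\\
&=I_i-\mu(b)S_i(b)+\mu(v_i)S_i(v_i)+O(W).
\end{align*}
On $[a,b]$ we have $\mu(s)S_i(s)=\lambda D_is+\theta D_i+O(W)$, uniformly in $\theta$. The terms $\theta D_i$ cancel, and so
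\[
Y_i(b)-Y_i(a)\le I_i-\lambda D_i(b-v_i)+O(W).
\]
Now sum over $i$, use \eqref{eq:inflow}, and drop the nonpositive terms $-\lambda D_i(b-v_i)$ with $i\notin\U$.
\end{proof}

\begin{prop}\label{prop:stay}
There is a constant $C_*\ge1$ such that, if $1\le u\le t$ and $e(s)\le\kappa s$ for all $s\in[u,t)$, then
\[
e(t)\le C_*\big(e(u)+\sigma(t)+\sqrt t\,\big).
\]
\end{prop}

\begin{proof}
Let $\delta_0$ be the smallest positive value of $h(\lambda)-D(\T)+\lambda D(\U)$ over all levels $\lambda$ and node sets $\T,\U$. Choose constants, in this order, with
\[
K=\Big\lfloor\frac{32}{\kappa}\Big\rfloor+1,\quad C_1>\max\Big\{2,\frac{8(\rho_{\max}+1)}{\kappa},\frac{32(1+5C_0)}{\kappa}\Big\},\quad C_2\ge\max\Big\{KC_1,\,1+\|x(0)\|,\,\frac{2C_0}{\delta_0}\Big\}.
\]
Put $W=\sigma(t)+\sqrt t$, $\beta=C_1W$ and $s_0=\max\{u,C_2W\}$. If $s_0\ge t$, then either $u=t$ or $e(t)\le\|x(t)\|+t=O(W)$, and we are done. So assume $s_0<t$. The choice of $C_2$ gives $\|x(s)\|\le2s$ on $[s_0,t]$.

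Fix a level $\lambda$. For $0\le k\le K+1$ and $s\in[s_0,t]$ define
\[
\mu_k(s)=\lambda+\frac{k\beta}{s},\qquad g_k(s)=H_{\mu_k(s)}(x(s))-sh(\lambda),\qquad M_k=\sup_{s_0\le s\le t}g_k(s).
\]
Since $0\le g_k(s)-g_{k+1}(s)\le(\beta/s)\|x(s)\|$, we have
\begin{equation}\label{eq:lip}
0\le M_k-M_{k+1}\le2\beta .
\end{equation}
For $1\le k\le K$, call a time $s$ \emph{$k$-quiet} if every arc with $x_{ij}(s)\ge\kappa s/4$ satisfies $|q_{ij}(s)-\mu_k(s)|\ge\beta/(2s)$.

\medskip
\emph{Step 1: times that are not quiet.} We have $H_\mu(x)=\sum_{(i,j)}x_{ij}(q_{ij}-\mu)^+$. The second difference of $\mu\mapsto(q-\mu)^+$ with step $\eta$ is $(\eta-|q-\mu|)^+$. Take $\eta=\beta/s$. If $s$ is not $k$-quiet, one arc contributes at least $(\kappa s/4)(\beta/(2s))=\kappa\beta/8$ to $g_{k-1}(s)-2g_k(s)+g_{k+1}(s)$, and no arc contributes a negative amount. Hence
\begin{equation}\label{eq:convex}
g_k(s)\le\tfrac12(M_{k-1}+M_{k+1})-\kappa\beta/16 .
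\end{equation}

\emph{Step 2: quiet intervals.} We claim that if $a<b$ and all times in $[a,b]\subseteq[s_0,t]$ are $k$-quiet, then
\begin{equation}\label{eq:quiet}
g_k(b)\le g_k(a)+5C_0W .
\end{equation}
Put $t_\nu=2^\nu s_0$ for $\nu\ge0$. For $t_\nu<t$, let $P_\nu$ be the support given by Lemma~\ref{lem:support} at time $t_\nu$. Put $P_{-1}=P_0$ and $F_\nu=P_{\nu-1}\cup P_\nu$. By convexity of $\D^*$, $F_\nu$ is also the support of an equilibrium.

Cut $[a,b]$ at the times $t_\nu$ into closed pieces of positive length, and consider the piece inside $[t_\nu,t_{\nu+1}]$. Counters never decrease, so on this piece every arc of $F_\nu$ has $x_{ij}(s)\ge\kappa s/4$. By quietness, $y_{ij}=x_{ji}-\mu_kx_{ij}$ satisfies $|y_{ij}|\ge\kappa\beta/8>\lambda+1$. It is continuous except for jumps of size at most $\lambda+1$, so its sign is constant on the piece. Call the arc \emph{positive} if $y_{ij}>0$.

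Let $\U_\nu$ be the set of tails of positive arcs of $F_\nu$. Let $\T_\nu$ be the set of nodes whose incoming arcs in $F_\nu$ are all positive. As $\beta/(2s)\ge t^{-1/2}$, these sets satisfy \eqref{eq:gap} on the piece, with $\mu=\mu_k$. Put
\[
\delta_\nu=h(\lambda)-D(\T_\nu)+\lambda D(\U_\nu)=\big[h(\lambda)-r^*(\U_\nu)+\lambda D(\U_\nu)\big]+\big[r^*(\U_\nu)-D(\T_\nu)\big].
\]
The first bracket is nonnegative by the definition of $h$. The second is nonnegative because, in the equilibrium with support $F_\nu$, the set $\T_\nu$ gives only to $\U_\nu$.

Suppose that $\delta_\nu=0$. Then, in that equilibrium, $\U_\nu$ receives only from $\T_\nu$. So for every $(i,l)\in F_\nu$,
\[
i\in\U_\nu\ \Longrightarrow\ l\in\T_\nu\ \Longrightarrow\ (i,l)\text{ is positive}\ \Longrightarrow\ i\in\U_\nu .
\]
Every node is a tail and a head in the support of every equilibrium. Therefore $\U_\nu$ and $\T_\nu$ are the tails and the heads of the positive arcs of $P_\nu$, and also those of the positive arcs of $P_{\nu-1}$. Consecutive pieces share an endpoint and the support $P_\nu$. Consequently, consecutive pieces with $\delta_\nu=\delta_{\nu+1}=0$ have the same pair $(\T,\U)$.

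Merge each maximal run of pieces with $\delta_\nu=0$ into one block, and let every other piece be a block by itself. Lemma~\ref{lem:block} applies to each block with $\theta=k\beta\le s_0$. It shows that $g_k$ grows on the block by at most $C_0W$ minus $\delta_\nu$ times the length of the block. Let $p$ be the number of pieces with $\delta_\nu>0$, not counting the first and last pieces. Each of these has length at least $s_0\ge C_2W$, and there are at most $2p+5$ blocks. Hence
\[
g_k(b)-g_k(a)\le(2p+5)C_0W-p\,\delta_0C_2W\le5C_0W .
\]

\emph{Step 3: the maximum principle.} Let $1\le k\le K$ and $s\in[s_0,t]$. Let $v$ be the supremum of $s_0$ and of the times in $[s_0,s]$ that are not $k$-quiet. By \eqref{eq:quiet} and right-continuity, $g_k(s)\le g_k(v)+5C_0W$. If $v=s_0$, then $g_k(v)\le g_0(s_0)$. Otherwise \eqref{eq:convex} holds at $v$ up to an additive $1$, because upward jumps of $g_k$ are at most $1$. Since $1+5C_0W\le\kappa\beta/32$, we obtain
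\[
M_k\le\max\Big\{g_0(s_0)+5C_0W,\ \tfrac12(M_{k-1}+M_{k+1})-\frac{\kappa\beta}{32}\Big\}.
\]
Suppose that $M_k>g_0(s_0)+5C_0W$ for all $1\le k\le K$. Then $M_{k-1}-2M_k+M_{k+1}\ge\kappa\beta/16$ for all these $k$. Summing gives
\[
(M_0-M_1)-(M_K-M_{K+1})\ge K\kappa\beta/16>2\beta,
\]
which contradicts \eqref{eq:lip}. So $M_k\le g_0(s_0)+5C_0W$ for some $k\le K$, and \eqref{eq:lip} yields
\[
H_\lambda(x(t))-th(\lambda)\le M_0\le g_0(s_0)+5C_0W+2K\beta .
\]
If $s_0=u$, then $g_0(s_0)\le(1+\lambda)e(u)$ by \eqref{eq:easy}. Otherwise $g_0(s_0)\le\|x(s_0)\|\le2C_2W$. This holds for every level, so Lemma~\ref{lem:hoffman} completes the proof.
\end{proof}

\underline{\textbf{3.2.3 Conclusion of the proof}}. Put $\varepsilon=\kappa/(4C_*)$. By Lemma~\ref{lem:enter}(a), there is $u\ge1$ such that $e(u)\le\varepsilon u$ and $\sigma(s)+\sqrt s\le\varepsilon s$ for all $s\ge u$. Suppose that $t^*=\inf\{s\ge u:e(s)>\kappa s\}$ is finite. Right-continuity gives $e(t^*)\ge\kappa t^*$, while Proposition~\ref{prop:stay} gives $e(t^*)\le2C_*\varepsilon t^*=\kappa t^*/2$. This is a contradiction. So Proposition~\ref{prop:stay} applies for every $t\ge u$. Once $\sqrt t\ge e(u)$, it gives Theorem~\ref{thm:main} with $C=2C_*$. \qed

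\section{Examples}\label{sec:examples}

In both examples all counters start at $1$, and one unit token appears at each positive integer time.

\medskip
\textbf{The six-node path: proof of Theorem~\ref{thm:lower}(ii)}. Take the path $1,2,\dots,6$ with $D_i=1/6$. In each round of $18$ tokens, node $1$ generates three, then node $2$ generates three, and so on. Here $\rho_i=1$ for all $i$, and the unique equilibrium uses only the links $\{1,2\}$, $\{3,4\}$ and $\{5,6\}$. By Theorem~\ref{thm:main}, the other two links carry $o(t)$ tokens by time $t$. So for large $t$ there is a round within $[t/2,t]$ in which they carry none. Let $y=x_{34}-x_{43}$ at the start of this round.

Suppose that $y\ge-1$. Just before the third token of node $3$ we have $x_{34}-x_{43}\ge1$, so $q_{34}<1$. Node $3$ chooses node $4$, so $q_{32}<1$ as well. The counters are integers, and those on $\{2,3\}$ do not change in this round. Hence $q_{23}\ge1+1/x_{23}$ throughout the round. Node $2$ nevertheless chooses node $1$. So just before one of its tokens $q_{21}\ge1+1/x_{23}$, that is,
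\[
x_{23}\,(x_{12}-x_{21})\ge x_{21}.
\]
Now $x_{12}=1+A_1$, $x_{21}=2+A_2-x_{23}$ and $|A_1-A_2|\le3$. It follows that
\[
x_{23}(x_{23}+3)\ge A_2\ge t/12-O(1).
\]

Suppose instead that $y\le-2$. Just before the third token of node $4$ we have $x_{34}-x_{43}=y+1\le-1$, so $q_{43}<1$. The same argument for nodes $4,5,6$ gives $x_{54}(x_{54}+3)\ge t/12-O(1)$.

Thus $\max\{x_{23}(t),x_{54}(t)\}\ge\sqrt{t/12}-O(1)$. Finally, $R_1(t)=t/6-x_{23}(t)+O(1)$ and $R_6(t)=t/6-x_{54}(t)+O(1)$, which proves the claim. \qed

\medskip
\textbf{The four-cycle}. Take the cycle $1,2,3,4$ with $D_i=1/4$, and let the nodes generate tokens in the repeated order $1,3,2,4$. If $x_{ij}=x_{ji}$ on all links at the start of a round, then nodes $1$ and $3$ face ties. Let them serve the two links of either perfect matching. Nodes $2$ and $4$ must then return these tokens, which restores the symmetry. If the two matchings are used in alternating phases of rapidly growing length, then $x(t)/t$ has two different equilibria as limit points.

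\section{Related Works}\label{sec:related}

The model, Theorem~A and the pairwise rule come from \cite{git15}. We use the existence of equilibria and the uniqueness of their ratios as inputs. Wu and Zhang \cite{wz} had earlier constructed the equilibrium through a bottleneck decomposition of the graph, which Yan and Zhu \cite{yz} relate to lex-optimality.

The closest convergence theorem is that of \cite{git17}. There, bounded i.i.d.\ amounts arrive in time slots, every node announces its overall ratio, and resources go to the neighbor that announces the smallest value. The main theorem of that paper asserts convergence without a rate. Announced ratios must also be trusted, a concern raised for related algorithms by Tsoukatos \cite{tsou}. The pairwise rule uses only quantities that a node observes itself, and Theorem~\ref{thm:main} needs no probabilistic assumption. We know of no earlier convergence proof for this rule.

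Proportional response \cite{wz} also reaches the equilibrium from pairwise information, but it splits divisible resources in synchronous rounds. For general asymmetric valuations it can cycle \cite{bdr}. Kolumbus, Levy and Nisan \cite{kln} prove convergence of an asynchronous version in linear Fisher markets, where buyers revise divisible money bids. Sentenac, Yang and Yu \cite{syy} characterize the stability of token systems with compatibility constraints. Their tokens are a currency, and providers are selected by their overall balances.

Two ideas in our proof have known sources. Viewing greedy play against cumulative records as ascent of a potential is the idea behind the Frank--Wolfe method \cite{fw} and fictitious play in games with identical interests \cite{ms}. Controlling a heavily loaded set during the periods when a gap separates it from the rest follows the analysis of adversarial load balancing by Anshelevich, Kempe and Kleinberg \cite{akk}. In our setting the loads are ratios whose denominators can be small and can grow quickly. Lemma~\ref{lem:block} and Proposition~\ref{prop:stay} deal with this difficulty.

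\section{Discussion and Conclusions}\label{sec:concl}

The fair, competitive and stable outcome of a service exchange network is reached by users who merely reciprocate link by link. Their cumulative error is at most a constant times the irregularity of the arrivals plus $\sqrt t$, and this order is optimal.

Some questions remain. The constant in Theorem~\ref{thm:main} depends on the network, and we have not shown that it is polynomial in its size. The bound in Theorem~\ref{thm:poisson}(ii) has no such constant, but it loses a factor $\sqrt{\log\theta}$ that we do not know to be necessary. When there are several equilibria, we do not know whether Poisson arrivals with random tie-breaking select one of them. Finally, as in \cite{git15}, we have assumed that demand is never saturated.

\section*{Appendix}

\subsection*{Proof of Corollary \ref{cor:three} and Theorem \ref{thm:lower}(i)}

Write $x(t)=td+\xi$ with $d\in\D^*$ and $\|\xi\|=e(t)$. Items 1 and 2 hold with zero error for $td$, so they follow from the triangle inequality. In the same way,
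\[
e(s)\ge\sum_i|S_i(s)-sD_i|\ge\sum_i|A_i(s)-sD_i|-\|x(0)\|,
\]
which is Theorem~\ref{thm:lower}(i).

For item 3, \eqref{eq:dual} gives $\rho_i^{-1/2}\le\rho_j^{1/2}$ on every link. If $\hat d$ is the allocation of the coalition, then
\[
\sum_{i\in\C}\frac{\hat r_i}{\sqrt{\rho_i}}=\sum_{i,j\in\C}\frac{\hat d_{ji}}{\sqrt{\rho_i}}\le\sum_{j\in\C}D_j\sqrt{\rho_j}=\sum_{j\in\C}\frac{r_j^*}{\sqrt{\rho_j}} .
\]
Subtract $\sum_{i\in\C}R_i(t)/(t\sqrt{\rho_i})$ from both sides. The claim follows from item 1 and the bounds $\rho_{\max}^{-1/2}\le\rho_i^{-1/2}\le\rho_{\max}^{1/2}$. \qed

\subsection*{Proof of Theorem \ref{thm:poisson}}

Let $Z(t)=\sum_iA_i(t)$, a Poisson process of rate $1$.

\textbf{(i)} Doob's inequality for the martingales $A_i(s)-sD_i$ gives $\E\,\sigma(t)^{12}=O(t^6)$ for $t\ge1$. In particular $\E\,\sigma(t)=O(\sqrt t)$. Let $t_\kappa\ge1$ be given by Lemma~\ref{lem:enter}(b), and put
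\[
\tau=1+\sup\big(\{t_\kappa\}\cup\{s:\sigma(s)>s^{2/3}\}\big).
\]
The probability that $\sigma(s)>s^{2/3}$ for some $s\in[2^k,2^{k+1}]$ is at most $\Pr(\sigma(2^{k+1})>2^{2k/3})=O(4^{-k})$. Hence $\E\,\tau<\infty$.

We have $e(s)\le\kappa s$ for all $s\ge\tau$. For $t\ge\tau$, apply Proposition~\ref{prop:stay} with $u=\tau$. For $t<\tau$, use $e(t)\le2\tau+\sigma(t)+\|x(0)\|$. In both cases
\[
e(t)=O\big(\tau+\sigma(t)+\sqrt t\,\big)\qquad(t\ge1),
\]
with a deterministic constant. The upper bounds follow by taking expectations and by the law of the iterated logarithm for each $A_i$. For the lower bounds, note that $e(t)\ge|Z(t)-t|-\|x(0)\|$. Now apply the central limit theorem and the law of the iterated logarithm to $Z$.

\textbf{(ii)} By Lemma~\ref{lem:pot}(c), a token from $i$ changes $\Gamma-L$ by at most $\alpha_i^2-\omega_i^2$, with $\omega_i$ taken just before the token. These values are bounded and predictable, and tokens from $i$ arrive at rate $D_i$. So Lemma~\ref{lem:pot}(b) gives
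\[
\E\big[\Gamma(x(t))-L(t)\big]-\big[\Gamma(x(0))-L(0)\big]\le\E\int_0^t\sum_iD_i\big(\alpha_i^2-\omega_i(s)^2\big)\,ds\le0 .
\]
Each link contributes at most $3/2$ to $\Gamma(x(0))$. By concavity of the logarithm,
\[
\E[L(t)-L(0)]\le m\,\E\log\Big(1+\frac{Z(t)}{2m}\Big)\le m\log(1+\theta).
\]
Lemma~\ref{lem:pot}(a) now gives $\E\,\Psi(x(t))\le m(3+2\log(1+\theta))$. Also $\E\sum_{(i,j)}n_{ij}(t)=4m(1+\theta)$. By \eqref{eq:defect} and the Cauchy--Schwarz inequality,
\[
\E\sum_{(i,j)}\frac{|x_{ji}(t)-\rho_ix_{ij}(t)|}{1+\rho_i}\le2m\sqrt{(1+\theta)(3+2\log(1+\theta))}.
\]
Dividing by $t=2m\theta$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{akk} E. Anshelevich, D. Kempe, and J. Kleinberg, ``Stability of Load Balancing Algorithms in Dynamic Adversarial Systems'', \emph{Proc. of ACM STOC}, 2002.

\bibitem{bdr} S. Br\^anzei, N. R. Devanur, and Y. Rabani, ``Proportional Dynamics in Exchange Economies'', arXiv:1907.05037, 2019.

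\bibitem{fw} M. Frank and P. Wolfe, ``An Algorithm for Quadratic Programming'', \emph{Naval Research Logistics Quarterly}, vol. 3, 1956.

\bibitem{git15} L. Georgiadis, G. Iosifidis, and L. Tassiulas, ``Exchange of Services in Networks: Competition, Cooperation, and Fairness'', \emph{Proc. of ACM SIGMETRICS}, 2015. arXiv:1504.02052.

\bibitem{git17} L. Georgiadis, G. Iosifidis, and L. Tassiulas, ``On the Efficiency of Sharing Economy Networks'', arXiv:1703.09669, 2017.

\bibitem{hoffman} A. J. Hoffman, ``On Approximate Solutions of Systems of Linear Inequalities'', \emph{Journal of Research of the National Bureau of Standards}, vol. 49, 1952.

\bibitem{kln} Y. Kolumbus, M. Levy, and N. Nisan, ``Asynchronous Proportional Response Dynamics in Markets with Adversarial Scheduling'', arXiv:2307.04108, 2023.

\bibitem{ms} D. Monderer and L. S. Shapley, ``Fictitious Play Property for Games with Identical Interests'', \emph{Journal of Economic Theory}, vol. 68, 1996.

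\bibitem{syy} F. Sentenac, M. Yang, and S. H. Yu, ``When Do Token Systems Stabilize? Compatibility Constraints and Community Structure'', arXiv:2610.36744, 2026.

\bibitem{tsou} K. P. Tsoukatos, ``Reciprocity-driven Sparse Network Formation'', arXiv:1705.10122, 2017.

\bibitem{wz} F. Wu and L. Zhang, ``Proportional Response Dynamics Leads to Market Equilibrium'', \emph{Proc. of ACM STOC}, 2007.

\bibitem{yz} X. Yan and W. Zhu, ``A Polynomial Time Algorithm for Fair Resource Allocation in Resource Exchange'', arXiv:1905.01670, 2019.

\end{thebibliography}

\end{document}
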